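\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\sacl}{\operatorname{sacl}}
\newcommand{\Bo}[1]{\mathbf{#1}}

\begin{document}

\title[Aut-norms on hyperbolic groups]{Aut-invariant norms on hyperbolic groups and Aut-invariant quasimorphisms on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Gromov hyperbolic group, torsion allowed, satisfies the bq-dichotomy with respect to its $\Aut$-invariant word norm, and we describe the distorted elements in terms of HNN splittings. This extends a theorem of Brandenbursky and Marcinkowski on free groups and orientable surface groups. We also determine which elements of the free group $\Bo F_n$ are detected by $\Aut(\Bo F_n)$-invariant quasimorphisms, and we obtain a gap, independent of $n$, for stable autocommutator length. This answers two questions of Fournier-Facio and Wade in the case of free groups.
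\end{abstract}

\maketitle

\section{Introduction.}

Let $S$ be a finite generating set of a group $G$. The \textbf{$\Aut$-norm} $|\cdot|_{\Aut}$ is the word norm whose generators are all images of elements of $S^{\pm1}$ under automorphisms of $G$. Its bi-Lipschitz class does not depend on $S$. An element $x$ is \textbf{undistorted} if $|x^k|_{\Aut}$ grows linearly in $k$, and \textbf{distorted} otherwise.

We call a homogeneous quasimorphism \textbf{tame} if it is bounded on every $\Aut(G)$-orbit. A tame quasimorphism is Lipschitz for the $\Aut$-norm, so it vanishes on distorted elements. The group $G$ satisfies the \textbf{bq-dichotomy} with respect to the $\Aut$-norm if every element either generates a bounded subgroup or is detected by a tame quasimorphism.

The dichotomy was introduced in \cite{BGKM} for conjugation invariant norms. For the $\Aut$-norm, Brandenbursky and Marcinkowski \cite{BM} proved it for free groups, using Whitehead graphs, and for closed orientable surface groups, using the quasimorphisms of \cite{BBF}. Later work produced \emph{some} undistorted elements in many other groups: see Marcinkowski \cite{Mar} and Karlhofer \cite{Kar}. Building on \cite{GH}, Fournier-Facio and Wade \cite{FW} showed that every non-elementary hyperbolic group has an infinite dimensional space of $\Aut$-invariant homogeneous quasimorphisms. These results do not decide whether an arbitrary given element is distorted. We do this for all hyperbolic groups.

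There are two evident reasons for $\langle x\rangle$ to be bounded. The element $x$ is \textbf{achiral} if $x^k$ is conjugate to $x^{-k}$ for some $k\geq1$, and \textbf{chiral} otherwise. Torsion elements are achiral. We say that $x$ is \textbf{twistable} if $G$ can be written as an HNN extension
$$G=\langle A,t\mid tdt^{-1}=\theta(d),\ d\in D\rangle$$
such that, for some $k\geq 1$, the element $x^k$ lies in $A$ and centralizes $D$. Our main result says that there is no third reason.

\begin{mainthm}\label{T1}
Every hyperbolic group $G$ satisfies the bq-dichotomy with respect to its $\Aut$-norm. More precisely, let $x\in G$.
\begin{enumerate}
\item[a)] If $x$ is achiral or twistable, then $\langle x\rangle$ is bounded in the $\Aut$-norm.
\item[b)] Otherwise some tame homogeneous quasimorphism is non-zero on $x$. In particular, $x$ is undistorted.
\end{enumerate}
\end{mainthm}

Thus a non-trivial element $x$ of a torsion-free hyperbolic group is distorted exactly when $G=A*\Bo Z$ with $x\in A$, or $G$ is an HNN extension over a cyclic group containing a non-trivial power of $x$. The separable elements and the non-separating simple loops of \cite{BM} are instances of these two possibilities.

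The quasimorphism in Theorem~\ref{T1} cannot always be $\Aut$-invariant, since an automorphism may invert an undistorted element. Recall that $\sacl$ is the stable word length with respect to the autocommutators $\varphi(g)g^{-1}$. Fournier-Facio and Wade \cite[Section 3]{FW} asked on which elements $\sacl$ vanishes, in particular in $\Bo F_n$, and whether it has a gap. We answer both questions for free groups.

\begin{mainthm}\label{T2}
Let $n\geq2$ and $x\in\Bo F_n$. The following are equivalent.
\begin{enumerate}
\item[a)] Some $\Aut(\Bo F_n)$-invariant homogeneous quasimorphism is non-zero on $x$.
\item[b)] $x$ lies in no proper free factor, and no automorphism sends $x$ to $x^{-1}$.
\item[c)] Some homogeneous quasimorphism on $\Aut(\Bo F_n)$ of defect at most $18$ takes a value at least $1/4$ on conjugation by $x$.
\end{enumerate}
If these conditions hold, then $\sacl(x)\geq1/144$. Otherwise $\sacl(x)=0$.
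\end{mainthm}

We do not claim that $1/144$ is optimal, and we do not prove an analogue of Theorem~\ref{T2} for other hyperbolic groups.

Theorem~\ref{T1} is proved in Sections~\ref{s:free}--\ref{s:jsj}. The argument is organized by the largest finite subgroup $C$ centralized by a power of $x$. If $x$ is hyperbolic in a splitting over $C$, we pass to a free product and use Stallings folds. If $G$ does not split over a subgroup of $C$, we use the JSJ decomposition to show that, after one Dehn twist, the automorphic images of a generator cannot follow the axis of $x$ for long. Section~\ref{s:inv}, which proves Theorem~\ref{T2}, is independent of those sections.

\section{Preliminaries.}

\subsection{Quasimorphisms.}
We refer to \cite{Cal} for the basic properties of quasimorphisms. A \textbf{quasi-cocycle} of defect at most $\Delta$ on a $G$-set $X$ is a $G$-invariant antisymmetric function $Q\colon X\times X\to\Bo R$ such that
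$$|Q(a,b)+Q(b,c)+Q(c,a)|\leq\Delta\quad\text{for all }a,b,c\in X.$$
Its \textbf{associated quasimorphism} $q(g)=\lim_k Q(a,g^ka)/k$ is homogeneous, does not depend on $a$, and has defect at most $2\Delta$. Moreover,
\begin{equation}\label{e:approx}
|q(g)-Q(a,ga)|\leq\Delta\quad\text{for every }a\in X.
\end{equation}

\begin{lemma}\label{l:gen}
Let $S$ generate $G$ and let $H<\Aut(G)$ have finite index. A homogeneous quasimorphism which is bounded on the $H$-orbit of each $s\in S$ is tame.
\end{lemma}

\begin{proof}
The elements on whose $H$-orbit the quasimorphism is bounded form a subgroup. Each $\Aut(G)$-orbit is a finite union of $H$-orbits.
\end{proof}

\subsection{Trees.}
Actions on trees are cocompact and without inversions. An edge of a $G$-tree $T$ is \textbf{separating} if its image separates $T/G$. A splitting of a vertex stabilizer in which the incident edge stabilizers are elliptic can be used to \textbf{refine} $T$ at this vertex. See \cite{GL} for background.

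The following way of extending quasimorphisms is standard.

\begin{lemma}\label{l:sum}
Let $Q_v$ be a quasi-cocycle on the $G_v$-set of edges at a vertex $v$. It extends to a quasi-cocycle $Q$ on the $G$-set of edges of $T$, which vanishes on pairs of edges sharing a vertex outside $Gv$. The associated quasimorphism extends that of $Q_v$, and vanishes on $G_w$ for $w\notin Gv$.
\end{lemma}

\begin{proof}
Transport $Q_v$ to the vertices of $Gv$. Let $Q(e,e')$ be the sum of its values on the turns made at these vertices by the geodesic from $e$ to $e'$. For a triple of edges all terms cancel, except those at the centre of the tripod. The last assertion follows by using an edge at $v$, respectively at $w$, as a base point.
\end{proof}

\begin{lemma}\label{l:paths}
Let $G$ be finitely generated and let $\mathcal E$ be a $G$-invariant set of separating edges. Then $G$ has a finite generating set in which every element $s$ either fixes a vertex or admits an edge path $e_0,\ldots,e_r=se_0$ avoiding $\mathcal E$.
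\end{lemma}

\begin{proof}
After collapsing the edges outside $\mathcal E$, the quotient graph is a tree. Hence $G$ is generated by the stabilizers of the components of the complement of $\mathcal E$.
\end{proof}

\subsection{Chiral and twistable elements.}

\begin{proof}[Proof of Theorem~\ref{T1} a)]
If $gx^kg^{-1}=x^{-k}$, then $x^{2kj}=(x^{kj}gx^{-kj})g^{-1}$ has norm at most $2|g|_{\Aut}$. If $x$ is twistable, then the identity of $A$ extends to an automorphism sending $t$ to $tx^{kj}$. Hence $|x^{kj}|_{\Aut}\leq2|t|_{\Aut}$.
\end{proof}

From now until the end of Section~\ref{s:jsj}, $G$ is hyperbolic and $x$ is chiral and not twistable. We use freely the standard properties of hyperbolic groups \cite[III.$\Gamma$]{BH}. In particular, there are finitely many conjugacy classes of finite subgroups, and normalizers of finite or two-ended subgroups are quasiconvex.

Let $E$ be the maximal two-ended subgroup containing $x$. Since $x$ is chiral, there is a homomorphism $\chi\colon E\to\Bo R$ with $\chi(x)=1$ and finite kernel $C$. Fix $p\geq1$ such that $x^p$ is central in $E$. Every finite subgroup normalized by a non-trivial power of $x$ is contained in $C$.

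\begin{lemma}\label{l:sep}
An edge $e$ of a $G$-tree $T$ is separating in each of the following cases:
\begin{enumerate}
\item[a)] $G_e$ is conjugate to an infinite subgroup of $E$;
\item[b)] $G_e$ is conjugate into $C$, and $x$ is elliptic in $T$;
\item[c)] $G_e$ is conjugate to a proper subgroup of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $e$ is not separating. Collapse the other orbits of edges, and translate $e$ so that $G_e<E$. We obtain the tree of an HNN extension. It suffices to find an edge $e'$ with $G_{e'}<E$ and with an endpoint fixed by a non-trivial power of $x$, for then $x$ is twistable.

In case a) take $e'=e$. In case b) let $v$ be the unique vertex fixed by $x^p$, and let $e'$ be the edge at $v$ in the direction of $e$. The group $G_e$ fixes $e$ and $x^pe$, so it fixes $e'$. All edge stabilizers have the same order, so $G_{e'}=G_e$. In case c) the element $x$ is elliptic, since otherwise its axis would lie in the $x$-invariant subtree fixed by $C$. Thus b) applies.
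\end{proof}

\section{Quasimorphisms on free products.}\label{s:free}

Let $P=P_1*\dots*P_m*F$, where the groups $P_i$ are non-trivial and $F$ is free of finite rank. Let $\Psi$ be the group of automorphisms of $P$ which preserve the conjugacy class of each $P_i$.

Consider the following graph of groups with trivial edge groups. A vertex $z_1$ with group $P_1$ is joined to vertices $z_i$ with groups $P_i$, $i\geq2$, and to a vertex $o$ with trivial group. The vertex $o$ carries one loop for each element of a basis of $F$, and is omitted if $F=1$. Let $Z$ be the Bass--Serre tree. We use the same names for the vertices of a lift of the maximal subtree. The group $\Psi$ acts on the set $Z_0$ of vertices with non-trivial stabilizer: $\psi z$ is the vertex fixed by $\psi(P_z)$.

\begin{proposition}\label{p:free}
Let $y\in P$ be hyperbolic in $Z$ and not conjugate to $y^{-1}$. Assume that $y$ is elliptic in no non-trivial free splitting of $P$ in which all $P_i$ are elliptic. Then there is a quasi-cocycle $\beta$ on the vertices of $Z$, with associated quasimorphism $q_\beta$, such that:
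\begin{enumerate}
\item[a)] $q_\beta(y)\neq0$, and $q_\beta$ is bounded on every $\Psi$-orbit;
\item[b)] $\sup_{\psi\in\Psi}|\beta(\psi z,\psi z')|<\infty$ for all $z,z'\in Z_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be the translation length of $y$, and let $\tau$ be an oriented segment of its axis of length $(\ell+2)\ell$. Let $\beta(z,z')$ be the number of subsegments of $[z,z']$ which are translates of $\tau$, counted with sign according to orientation. This is the usual Brooks quasi-cocycle. If a translate $g\tau$ lay in the axis of $y$ with reversed orientation, then $gyg^{-1}$ and $y^{-1}$ would agree on an edge, and so would be equal. Hence $q_\beta(y)>0$.

\emph{Claim.} Let $\psi\in\Psi$. Let $I$ be either a segment $[\psi z_1,\psi z_i]$ with $i\geq2$, or a fundamental segment of the axis of $\psi(s)$ for a basis element $s$ of $F$. Then $I$ contains no translate of $\tau$.

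Let $Z'$ be the tree $Z$ with the action precomposed by $\psi^{-1}$. There is an equivariant map $f\colon Z'\to Z$, linear on edges and sending vertices to vertices, which maps a single edge $\varepsilon$ onto $I$. Indeed, a vertex with non-trivial stabilizer must go to the vertex with the same stabilizer, and in the second case we send $o$ to the initial vertex of $I$. Put $g=\psi(ab)$ with $1\neq a\in P_1$, $1\neq b\in P_i$ in the first case, and $g=\psi(s)$ in the second. The axis of $g$ in $Z'$ contains $\varepsilon$, and $f$ is injective on this axis.

Subdivide $Z'$ and collapse the edges on which $f$ is constant, so that edges go to edges. Then $f$ factors as a sequence of folds
$$Z^0\to Z^1\to\dots\to Z^N=Z.$$
All these trees have trivial edge stabilizers, and each fold merges exactly two orbits of edges.

Suppose the claim fails. After a translation, $I$ contains edges $\eta,y\eta,\ldots,y^{\ell+1}\eta$ of the axis of $y$. Let $\varepsilon_0,\ldots,\varepsilon_{\ell+1}$ be their preimages in $\varepsilon$. They lie in distinct orbits in $Z^0$ and in a single orbit in $Z$. Let $Z^j$ be the first tree in which two of them, say $\varepsilon_a$ and $\varepsilon_b$ with $a<b$, lie in the same orbit. In $Z^j$ the $\ell+2$ edges still lie in $\ell+1$ distinct orbits.

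The element taking $\varepsilon_a$ to $\varepsilon_b$ takes $y^a\eta$ to $y^b\eta$, so it equals $y^{b-a}$. Since $\varepsilon$ embeds in $Z^j$, the translation length of $y$ in $Z^j$ is at most $\ell$. Thus the axis of $y$ misses the orbit of some $\varepsilon_c$. Collapsing all other orbits gives a free splitting in which $y$ and the $P_i$ are elliptic. It is non-trivial, because $\varepsilon_c$ lies on the axis of $g$. This contradiction proves the claim.

The quasimorphism $q_\beta$ vanishes on the conjugates of the $P_i$. By the claim and \eqref{e:approx}, it is bounded on the $\Psi$-orbits of the basis elements of $F$. This gives a). Finally, let $z=gz_i$. Up to a bounded error,
$$\beta(\psi z_1,\psi z)=\beta(\psi z_1,\psi z_i)+q_\beta(\psi(g))=q_\beta(\psi(g)).$$
Hence b) follows from a).
\end{proof}

\section{$\Aut$-norms and splittings over finite groups.}\label{s:finite}

\subsection{A reduction.}
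Let $\mathcal F$ be a family of finite subgroups closed under conjugation and under taking subgroups. By accessibility there is a minimal $G$-tree $T_{\mathcal F}$ with edge stabilizers in $\mathcal F$, whose vertex stabilizers do not split over groups in $\mathcal F$ (\cite{Dun}, \cite[Section 3.3]{GL}). The vertex stabilizers are quasiconvex, hence hyperbolic. Those not in $\mathcal F$ are maximal among the subgroups elliptic in all trees with edge stabilizers in $\mathcal F$, and this characterizes them. So they are permuted by the automorphisms preserving $\mathcal F$.

\begin{lemma}\label{l:reduce}
It is enough to prove Theorem~\ref{T1} b) in the following two cases.
\begin{enumerate}
\item[(I)] For the family $\mathcal F$ of subgroups of conjugates of $C$, all edge stabilizers of $T_{\mathcal F}$ are conjugate to $C$, and $x$ is hyperbolic in $T_{\mathcal F}$.
\item[(II)] $G$ does not split over any subgroup of $C$.
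\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist either of all subgroups, or of all proper subgroups, of conjugates of $C$. Suppose that $T_{\mathcal F}$ is not a point and that $x$ fixes a vertex $v$. We show that $G$ may be replaced by $G_v$.

Since $x^p$ fixes only $v$, we have $E<G_v$. The element $x$ is chiral in $G_v$. It is not twistable in $G_v$, because any splitting of $G_v$ can be used to refine $T_{\mathcal F}$. Suppose that $q_v$ is a tame quasimorphism on $G_v$ with $q_v(x)\neq0$.

Assign to each edge $e$ at $v$, equivariantly, a non-empty finite subset $X_e\subset G_v$. Let $Q_v(e,e')$ be the mean of $q_v(a^{-1}b)$ over $(a,b)\in X_e\times X_{e'}$. By Lemma~\ref{l:sum}, $q_v$ extends to a homogeneous quasimorphism $q$ on $G$ which vanishes on $G_w$ for $w\notin Gv$. A finite index subgroup $H<\Aut(G)$ preserves the conjugacy class of every vertex stabilizer, so $q$ is bounded on the $H$-orbit of every elliptic element. By Lemma~\ref{l:sep} b) all edges are separating, so elliptic elements generate $G$. Thus $q$ is tame by Lemma~\ref{l:gen}.

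Apply this first to the family of proper subgroups, for which $x$ is always elliptic, as in the proof of Lemma~\ref{l:sep} c). We may then assume that $G$ does not split over proper subgroups of $C$. Now take the family of all subgroups. If $x$ is hyperbolic we are in case (I). Otherwise we replace $G$ once more and arrive at case (II).
\end{proof}

\subsection{Case (I).}
The idea of killing free factors which are invariant up to conjugacy is used in \cite{Mar}. Since $G$ need not retract onto a factor, we apply it to the normalizer of $C$.

\begin{proposition}\label{p:I}
Theorem~\ref{T1} b) holds in case (I).
\end{proposition}

\begin{proof}
Let $V$ be the set of vertices of $T_{\mathcal F}$ whose stabilizer is not conjugate to $C$. The subtrees fixed by the conjugates of $C$ cover $T_{\mathcal F}$. Two of them share at most one vertex, and it lies in $V$. Hence the bipartite graph $T_c$, in which a conjugate $C'$ of $C$ is joined to $u\in V$ when $C'<G_u$, is a tree. (It is the tree of cylinders of Guirardel and Levitt.) The automorphisms preserving the conjugacy class of $C$ act on $T_c$. Let $H$ be the finite index subgroup acting trivially on $T_c/G$.

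The vertex $C$ of $T_c$ has stabilizer $N=N_G(C)$. We denote an edge at $C$ by its other endpoint $u$. Its stabilizer is $N_u=N\cap G_u$. The group $\bar N=N/C$ acts on the subtree of $T_{\mathcal F}$ fixed by $C$, cocompactly and with trivial edge stabilizers. So $\bar N$ is the free product of a free group of finite rank and of groups $\bar N_u=N_u/C$, one for each $N$-orbit of edges $u$. Some $\bar N_u$ may be trivial. The image $y\in\bar N$ of $x$ is hyperbolic in this subtree. It is not conjugate to $y^{-1}$, since $x$ is chiral.

Choose a decomposition $\bar N=P*P'$ such that $y\in P$, every $\bar N_u$ is conjugate into a factor, and the Kurosh rank of $P$ relative to the groups $\bar N_u$ is minimal. Call $u$ \textbf{essential} if $\bar N_u$ is non-trivial and conjugate into $P$. By minimality, Proposition~\ref{p:free} applies to $P$ and $y$, the groups $P_i$ being conjugates of the essential $\bar N_u$. We claim that:
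\begin{enumerate}
\item $P'$ is generated by conjugates of inessential groups $\bar N_u$;
\item inessential edges are separating in $T_c$.
\end{enumerate}

If (1) fails, then $\bar N=N'*\Bo Z$, where $N'$ contains $y$ and a conjugate of every $\bar N_u$. Refining $T_c$ by this splitting gives a non-separating edge with stabilizer $C$, in a tree where $x$ is elliptic. This contradicts Lemma~\ref{l:sep} b).

For (2), take an inessential $u$, suitably chosen in its orbit. We can write $\bar N=N'*\bar N_u$, where $N'$ contains $y$ and a conjugate of $\bar N_{u'}$ for every $u'$ in another orbit. Refine $T_c$, attaching $u$ to the vertex with stabilizer $N_u$ and the other orbits to the vertex of $N'$. By Lemma~\ref{l:sep} b) the new edge is separating. In the quotient graph it meets $u$ in a vertex of valence two, so $u$ is separating too.

Let $r\colon N\to\bar N\to P$ be the projection. By (1), its kernel is normally generated by $C$ and the inessential groups $N_u$. Hence every $\varphi\in H$ with $\varphi(C)=C$ induces an element $\psi\in\Psi$. In particular, $q_\beta\circ r$ is bounded on the orbits of these automorphisms. If $V$ is empty, then $G=N$ and we are done.

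Otherwise define an $N$-equivariant map $\rho$ from the edges at $C$ to the vertices of $Z$. If $u$ is essential, let $\rho(u)$ be the vertex fixed by $r(N_u)$, so that $\rho(\varphi u)=\psi\rho(u)$. If $u$ is inessential, then $r(N_u)=1$, and we define $\rho$ arbitrarily on representatives of orbits. Apply Lemma~\ref{l:sum} to $\beta(\rho(u),\rho(u'))$. We obtain a quasi-cocycle $Q$ on the edges of $T_c$. Its associated quasimorphism $q$ equals $q_\beta\circ r$ on $N$ and vanishes on $G_u$ for $u\in V$. So $q(x)\neq0$, and $q$ is bounded on the $H$-orbit of every element elliptic in $T_c$.

Now let $s$ admit a path $e_0,\ldots,e_j=se_0$ of non-separating edges. By (2), these are translates of essential edges. For $\varphi\in H$, the number $Q(\varphi e_{i-1},\varphi e_i)$ is zero if the common vertex lies in $V$. Otherwise it is bounded independently of $\varphi$, by Proposition~\ref{p:free} b). Thus $Q(\varphi e_0,\varphi(s)\varphi e_0)$ is bounded, and by \eqref{e:approx} so is $q(\varphi(s))$. Lemmas~\ref{l:paths} and~\ref{l:gen} show that $q$ is tame.
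\end{proof}

\section{$\Aut$-norms and the JSJ decomposition.}\label{s:jsj}

We now treat case (II). In this section ``bounded'' always means bounded by a constant which does not depend on the automorphism under consideration.

\subsection{Counting quasimorphisms.}
Fix a Cayley graph of $G$. A \textbf{line} is a coset $L=gE$. Choose nearest point projections $\pi_L\colon G\to L$ and put
$$\mu(a,b)=\sup_L\big|\chi\big(\pi_L(a)^{-1}\pi_L(b)\big)\big|.$$
This is a pseudometric on $G$, invariant under $G$ up to a bounded error. It measures the longest stretch along which a geodesic $[a,b]$ follows a line. We say that $g$ has \textbf{width} at most $R$ if $\mu(a,ga)\leq R$ for some $a\in G$. We use the following standard consequences of hyperbolicity.
\begin{enumerate}
\item[(H1)] Distinct lines have uniformly bounded projections to each other. If $K$ is a quasiconvex subgroup, then $\pi_L(K)$ is uniformly bounded for the lines $L$ whose stabilizer in $K$ is finite. The other lines form finitely many $K$-orbits.
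\item[(H2)] If $a'$ and $b'$ are at bounded distance from a geodesic $[a,b]$, then $\mu(a',b')$ exceeds $\mu(a,b)$ by at most a bounded amount.
\end{enumerate}

\begin{lemma}[Epstein--Fujiwara]\label{l:EF}
For every $R$ there is a homogeneous quasimorphism which is non-zero on $x$ and bounded on the elements of width at most $R$.
\end{lemma}

\begin{proof}
We recall the construction of \cite{EF}; see also \cite{CF}. A power of $x$ is conjugate to an element represented by a word $u$ all of whose powers are geodesic. For $w=u^N$ let
$$c_w(g)=|g|-\inf_\alpha(|\alpha|-|\alpha|_w),$$
where $\alpha$ runs over paths from $1$ to $g$ and $|\alpha|_w$ is the maximal number of non-overlapping copies of $w$ in $\alpha$. By \cite{EF}, $c_w-c_{w^{-1}}$ is a quasimorphism, and the paths realizing the infimum are quasi-geodesics with constants independent of $N$.

So $c_{w^{\pm1}}(g)=0$ unless a copy of $w^{\pm1}$ runs uniformly close to $[1,g]$. For large $N$, both functions therefore vanish when $\mu(1,g)$ is below a prescribed constant. Also $c_{w^{-1}}(w^k)=0$ for $k>0$, since $x$ is chiral, while $c_w(w^k)\geq k$. Take the homogenization.
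\end{proof}

When $G$ splits over $E$ we need a version which does not see the Dehn twist.

\begin{lemma}\label{l:twist}
Suppose that $G=A*_EB$. Let $\delta$ be the automorphism which is the identity on $A$ and conjugation by $x^p$ on $B$. Then the quasimorphism in Lemma~\ref{l:EF} can be chosen $\delta$-invariant.
\end{lemma}

\begin{proof}
We may assume that the generators of the Cayley graph lie in $A\cup B$. Let $q_0$ be given by Lemma~\ref{l:EF} for a constant $R'$, chosen below. Let $t_0$ bound $|q_0|$ on the elements of width at most $R'$. Put $f(t)=t$ if $|t|>t_0$, and $f(t)=0$ otherwise.

The edges of the Bass--Serre tree are the lines. Given $a,b\in G$, let $L_1,\ldots,L_{2k}$ be the edges on the path from $aA$ to $bA$, and put $L_0=\{a\}$, $L_{2k+1}=\{b\}$. Then $L_i$ and $L_{i+1}$ lie in a common coset of $A$ for even $i$, and of $B$ for odd $i$. By (H1), only finitely many pairs $(y_{2j},y_{2j+1})\in L_{2j}\times L_{2j+1}$ realize the distance between these two sets. Choose one such pair uniformly at random, independently for $j=0,\ldots,k$. Define
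$$Q(a,b)=\Bo E\sum_{i=0}^{2k}f\big(q_0(y_i^{-1}y_{i+1})\big),$$
where $\Bo E$ denotes expectation. This function is $G$-invariant and antisymmetric.

For a triple $a,b,c$, use the same random choice whenever the same pair of sets occurs on two sides. Each term depends on at most four consecutive sets $L_i$. So the segments $[y_i,y_{i+1}]$ of the three sides cancel in pairs, except for boundedly many near the centre of the tripod. The remaining ones form closed polygons. Since $q_0$ is a quasimorphism and $|f(t)-t|\leq t_0$, their total contribution is bounded. Thus $Q$ is a quasi-cocycle. Let $q$ be the associated quasimorphism. We have $Q(1,x^k)=f(kq_0(x))$, so $q(x)\neq0$.

The map $\delta\colon G\to G$ acts on each coset of $A$ as a left translation, so it takes closest pairs to closest pairs. It fixes $y_i^{-1}y_{i+1}$ for even $i$ and conjugates it for odd $i$. Hence $Q$ and $q$ are $\delta$-invariant.

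Finally, a geodesic $[a,b]$ meets every $L_i$. By (H1), it passes within bounded distance of every $y_i$. If $\mu(a,b)\leq R$, then by (H2) all $y_i^{-1}y_{i+1}$ have width at most a constant $R'$ depending only on $R$. With this $R'$ we get $Q(a,b)=0$, and \eqref{e:approx} finishes the proof.
\end{proof}

\subsection{The JSJ tree.}
We use the following description of one-ended hyperbolic groups, due to Bowditch \cite{Bow}; the statement about rigid vertices is in \cite[Sections 2 and 5]{Lev}. Such a group acts on a tree, invariant under all automorphisms, whose edge stabilizers are two-ended. Each vertex stabilizer is quasiconvex and of one of the following types.
\begin{itemize}
\item \textbf{Two-ended} or \textbf{rigid}. The automorphisms fixing the vertex have finite image in the outer automorphism group of its stabilizer.
\item \textbf{Fuchsian}. The stabilizer $\Gamma$ is non-elementary and acts on $\Bo H^2$ properly by isometries, possibly with a finite kernel and with reflections. The action is cocompact on a convex set $\Omega$ bounded by geodesics. The incident edge stabilizers are the stabilizers of the boundary geodesics. The automorphisms fixing the vertex preserve the linking of pairs of limit points, and so the crossing of axes.
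\end{itemize}
If the boundary of the group is a circle, the tree is a single Fuchsian vertex with $\Omega=\Bo H^2$, by the convergence group theorem.

Take a minimal $G$-tree with finite edge stabilizers and with finite or one-ended vertex stabilizers. Refine it at the one-ended vertices by the trees above, and call the result $T$. The automorphisms preserving the conjugacy class of every vertex and edge stabilizer of $T$ form a finite index subgroup $H<\Aut(G)$.

An edge is \textbf{special} if its stabilizer is conjugate to an infinite subgroup of $E$, and \textbf{ordinary} otherwise. Special edges are separating by Lemma~\ref{l:sep} a). Since we are in case (II), no finite edge stabilizer is conjugate into $C$. Hence the normalizer of the stabilizer of an ordinary edge contains no conjugate of a non-trivial power of $x$.

Choose a representative $D_0$ of each conjugacy class of stabilizers of ordinary edges. For $D$ conjugate to $D_0$ put
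$$\Lambda(D)=\{g\in G: gD_0g^{-1}=D\}.$$
This is a coset of the normalizer of $D_0$, so by (H1) it has bounded $\mu$-diameter. Let $\mu(D,D')$ be the supremum of $\mu$ on $\Lambda(D)\times\Lambda(D')$. It satisfies the triangle inequality. Since $\Lambda(gDg^{-1})=g\Lambda(D)$,
\begin{equation}\label{e:width}
g\text{ has width at most }\mu(D,gDg^{-1}).
\end{equation}

\subsection{Fuchsian vertices.}
Let $\Gamma=G_v$ be Fuchsian, and suppose that $x_0\in\Gamma$ is conjugate to a non-trivial power of $x$. Let $\lambda\subset\Bo H^2$ be the axis of $x_0$. Call $\lambda$ \textbf{exceptional} if it is not a boundary geodesic, it is crossed by none of its $\Gamma$-translates, and its stabilizer preserves each of its sides.

Suppose that $\lambda$ is exceptional. Then non-trivial powers of $x_0$ fix no vertex other than $v$. After translating $v$, the stabilizer of $\lambda$ is $E$. Moreover, the conjugates of non-trivial powers of $x$ which are elliptic in $T$ give only one orbit of pairs $(v,\lambda)$. The incident edge stabilizers are elliptic in the tree dual to $\Gamma\lambda$, so we can use this tree to refine $T$. By Lemma~\ref{l:sep} a) the new edge is separating. It yields a splitting $G=A*_EB$. Let $\delta$ be the twist of Lemma~\ref{l:twist}. It preserves $\Gamma$, and it acts as a conjugation on all edge stabilizers and on the stabilizers of vertices outside $Gv$. Hence $\delta\in H$.

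If no Fuchsian vertex has an exceptional geodesic, put $\delta=\mathrm{id}$.

\begin{lemma}\label{l:fuchs}
Let $\Gamma$ and $\lambda$ be as above, with $\lambda$ exceptional or not. Let $\mathcal G\subset\Gamma$ be a finite set of elements of infinite order. For every $\varphi\in H$ preserving $\Gamma$ there is $k\in\Bo Z$ with the following property. For $g\in\mathcal G$, all translates of the axis of $\delta^k\varphi(g)$, other than $\lambda$ itself, have bounded projection to $\lambda$. If $\lambda$ is not exceptional, one can take $k=0$.
\end{lemma}

\begin{proof}
Replacing $x_0$ by its square, assume that it is a translation, of length $\ell_0$. The \textbf{height} of a point is the position of its projection to $\lambda$. Let $W$ be the closed $1$-neighbourhood of $\lambda$. A \textbf{passage} is a non-empty intersection $\alpha\cap W$, where $\alpha\neq\lambda$ is the axis of a $\Gamma$-conjugate of some $\varphi(g)$, $g\in\mathcal G$. It is a compact segment. Its \textbf{span} is the absolute difference of the heights of its ends. The parts of $\alpha$ outside $W$ have bounded projection to $\lambda$, so it is enough to bound the spans.

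First we show that there is $M$, independent of $\varphi$, such that
\begin{equation}\label{e:cross}
\#\{\gamma\in\Gamma:\gamma\sigma'\text{ crosses }\sigma\}\leq M\quad\text{for all passages }\sigma,\sigma'.
\end{equation}
By properness there is $c_0$ such that no segment of length $c_0$ is $1$-close to two distinct translates of $\lambda$. Let $\sigma$ lie on the axis of $h$, with translation length $\ell(h)$. If $\sigma$ were longer than $\ell(h)+c_0$, then $h\lambda=\lambda$, which is excluded. Translation lengths in $\Gamma$ are bounded below, so $\sigma$ is covered by a bounded number of fundamental segments of $h$. The same holds for $\sigma'$ and the corresponding element $h'$. Hence each double coset $\langle h\rangle\gamma\langle h'\rangle$ contributes a bounded number of elements to \eqref{e:cross}. The number of double cosets for which $\gamma$ maps the axis of $h'$ across the axis of $h$ is finite and invariant under $\varphi$. So it is bounded in terms of $\mathcal G$. This proves \eqref{e:cross}.

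Two segments in $W$ whose ends are linked in $\partial W$ must cross. We draw three conclusions.

(1) If both ends of $\sigma$ are on the same side of $\lambda$, then $x_0^j\sigma$ crosses $\sigma$ whenever $j\ell_0$ is positive and less than the span. So the span is at most $(M+1)\ell_0$.

(2) If $\sigma$ crosses $\lambda$, let its \textbf{twist} be the height of its right end minus the height of its left end. If the twists of $\sigma$ and $\sigma'$ differ by $t$, then $x_0^j\sigma'$ crosses $\sigma$ for at least $t/\ell_0-1$ values of $j$. So any two twists differ by at most $(M+1)\ell_0$.

(3) Suppose that $\gamma\lambda$ crosses $\lambda$ at a point $z$. There is $R_0$ such that a segment in $W$ whose projection to $\lambda$ covers the $R_0$-neighbourhood of $z$ crosses every segment placed in the same way along $\gamma\lambda$. A passage of span greater than $2R_0+(M+2)\ell_0$ has $M+1$ translates $x_0^j\sigma$ of the first kind and a translate $\gamma x_0^i\sigma$ of the second. This contradicts \eqref{e:cross}, so all spans are bounded.

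If $\lambda$ is a boundary geodesic, no passage crosses it, and (1) suffices. If an element of $\Gamma$ preserves $\lambda$ and exchanges its sides, then it preserves the direction of $\lambda$, because $x$ is chiral. So it changes the sign of twists, and (1) and (2) suffice. Together with (3), this settles the case where $\lambda$ is not exceptional.

Let $\lambda$ be exceptional. If no passage crosses $\lambda$, take $k=0$. Otherwise let the axis $\alpha$ of $h$ give such a passage. Let $\lambda_A,\lambda,\lambda_B$ be consecutive translates of $\lambda$ crossed by $\alpha$, with $\lambda_A$ on the side of $A$. The projections of $\lambda_A$ and $\lambda_B$ to $\lambda$ have bounded length and contain the projections of the two ends of $\alpha$. So, up to sign and a bounded error, the twist is the difference of their heights.

The automorphism $\delta$ acts on the tree dual to $\Gamma\lambda$. It fixes $\lambda_A$ and $\lambda$, and sends $\lambda_B$ to $x^p\lambda_B$. Hence the axis of $\delta^k(h)$ crosses $\lambda_A,\lambda,x^{pk}\lambda_B$ consecutively. For a suitable $k$ its twist is bounded. Now (1) and (2), applied to $\delta^k\varphi$, bound all spans.
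\end{proof}

\subsection{Distortion of elements in the $\Aut$-norm of hyperbolic groups.}

\begin{proposition}\label{p:II}
In case (II) there are a finite generating set $S$ and a constant $R$ with the following property. For every $\varphi\in H$ there is $k\in\Bo Z$ such that all $\delta^k\varphi(s)$, $s\in S$, have width at most $R$.
\end{proposition}

\begin{proof}
Let $S$ be given by Lemma~\ref{l:paths} for the set of special edges. By \eqref{e:width} and the triangle inequality, it is enough to bound, after replacing $\varphi$ by some $\delta^k\varphi$, finitely many quantities of two kinds:
\begin{itemize}
\item the width of $\varphi(s)$, where $s$ fixes a vertex $v$;
\item $\mu(\varphi D,\varphi D')$, where $D,D'$ are the stabilizers of two ordinary edges at a vertex $v$.
\end{itemize}
Conjugating the data, or composing $\varphi$ with an inner automorphism, changes these quantities by a bounded amount. So we may take $v$ in a set of representatives of orbits. While treating $v$, we may assume that $\varphi(G_v)=G_v$. At most one representative carries an exceptional geodesic, and it alone will determine $k$. For the others we bound the quantities for all $\varphi\in H$.

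If $v$ is not Fuchsian, then $\varphi$ induces one of finitely many outer automorphisms of $G_v$, and both bounds are immediate.

Let $\Gamma=G_v$ be Fuchsian. The subgroups $\varphi D$ and $\varphi D'$ are finite or peripheral, so they lie in finitely many $\Gamma$-conjugacy classes. Hence $\Lambda(\varphi D)$ and $\Lambda(\varphi D')$ contain points at bounded distance from $\Gamma$. By (H1), we may ignore the lines with finite stabilizer in $\Gamma$. The other lines, if there are any, correspond to finitely many $\Gamma$-orbits of geodesics $\lambda$ as in Lemma~\ref{l:fuchs}. Since $\Gamma$ is quasiconvex and quasi-isometric to $\Omega$, projections to these lines may be estimated in $\Bo H^2$.

Let $\mathcal G$ consist of the elements of infinite order among the given $s\in\Gamma$ and the finitely many products $dd'$ specified below. Apply Lemma~\ref{l:fuchs}, and rename $\delta^k\varphi$ as $\varphi$. For $g\in\mathcal G$ there are two possibilities.
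\begin{enumerate}
\item[(i)] The axis of $\varphi(g)$ has bounded projection to all the geodesics $\lambda$.
\item[(ii)] The axis of $\varphi(g)$ is one of them. Then $\varphi$ maps the maximal two-ended subgroup containing $g$ isomorphically onto a conjugate of $E$. So $\varphi(g)$ has bounded translation length and lies in one of finitely many conjugacy classes.
\end{enumerate}
This bounds the width of $\varphi(s)$ when $s$ has infinite order; in case (i) we use a base point near the axis. Torsion elements lie in finitely many conjugacy classes, so they also have bounded width.

It remains to bound $\mu(\varphi D,\varphi D')$. The kernel of the action of $\Gamma$ is normalized by $x_0$, so it is conjugate into $C$. Therefore $\varphi D$ acts non-trivially on $\Bo H^2$. Let $F$ be the boundary geodesic preserved by $\varphi D$ if $D$ is infinite. If $D$ is finite, let $F$ be the fixed set of $\varphi D$ in $\Omega$, which is a point or a part of a mirror. The normalizer of $\varphi D$ in $\Gamma$ acts cocompactly on $F$. So $F$ corresponds to a subset of a bounded neighbourhood of $\Lambda(\varphi D)$.

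If $D$ is infinite, fix once and for all an element $d\in D$ of infinite order. If $D$ is finite, choose $d\in D$ such that $\varphi(d)$ is a non-trivial rotation, or a reflection if there is no such rotation. Then $F$ is the axis, or the fixed set in $\Omega$, of $\varphi(d)$. Define $F'$ and $d'$ in the same way. Only finitely many products $dd'$ can arise, and these are the products used to define $\mathcal G$.

If $F$ and $F'$ are at bounded distance, we are done. Otherwise let $\sigma$ be the shortest segment between them, and put $h=\varphi(dd')$. The segments
$$\ldots,\ \sigma,\ \varphi(d)\sigma,\ h\sigma,\ h\varphi(d)\sigma,\ \ldots$$
are the long pieces of an $h$-invariant broken geodesic. Two consecutive ones either meet at an angle which is bounded below, or are perpendicular to a boundary geodesic at points whose distance is bounded above and below. When $\sigma$ is long, this broken geodesic is a uniform quasi-geodesic. Hence $h$ has infinite order, its translation length is at least the length of $\sigma$, and $\sigma$ lies in a bounded neighbourhood of its axis. In case (ii) the length of $\sigma$ is bounded. In case (i) its projections to all the geodesics $\lambda$ are bounded. Either way $\mu(\varphi D,\varphi D')$ is bounded.
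\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} b)]
By Lemma~\ref{l:reduce} and Proposition~\ref{p:I}, we may assume that we are in case (II). Let $S$ and $R$ be as in Proposition~\ref{p:II}. Lemma~\ref{l:EF}, or Lemma~\ref{l:twist} if there is an exceptional geodesic, gives a $\delta$-invariant homogeneous quasimorphism $q$ with $q(x)\neq0$ which is bounded on the elements of width at most $R$. Then $q(\varphi(s))=q(\delta^k\varphi(s))$ is bounded for $\varphi\in H$ and $s\in S$. By Lemma~\ref{l:gen}, $q$ is tame.
\end{proof}

\section{$\Aut(\Bo F_n)$-invariant quasimorphisms on $\Bo F_n$.}\label{s:inv}

Bestvina, Bridson and Wade \cite{BBW} used Whitehead graphs to control conjugation by an element which lies in no proper free factor. We use them to construct an $\Aut(\Bo F_n)$-invariant family of walls in $\partial\Bo F_n$. We then count chains of walls, as one counts chains of half-spaces in a cube complex \cite{FFT}.

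\subsection{Whitehead graphs.}
For a basis $B$ let $T_B$ be the Cayley tree, and let $\ell_B(y)$ be the translation length of $y$ in it. An oriented edge $e$ divides $\partial\Bo F_n$ into the clopen sets $e^-$ and $e^+$ of ends behind it and ahead of it. We write $y^-,y^+$ for the repelling and attracting points of $y\neq1$.

The Whitehead graph $\Wh_B(y)$ can be read at any vertex $v$ of $T_B$. Its vertices are the directions at $v$, and its edges are the translates of the axis of $y$ through $v$. Call $B$ \textbf{$y$-minimal} if it minimizes $\ell_B(y)$. We need two classical facts (\cite{Wh,Sta}; see also \cite[Section 2]{BBW}).
\begin{itemize}
\item If $y$ lies in no proper free factor and $B$ is $y$-minimal, then $\Wh_B(y)$ is connected and has no cut-vertex.
\item If $z$ is primitive, then every graph $\Wh_B(z)$ is disconnected or has a cut-vertex.
\end{itemize}

The next lemma compares the axis of $y$ in two unrelated trees. Its proof adapts the extremal vertex argument used to prove the second fact.

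\begin{lemma}\label{l:cut}
Let $y$ lie in no proper free factor, let $B$ be $y$-minimal, and let $B'$ be any basis. There are consecutive edges $e_1,e_2$ of the oriented axis of $y$ in $T_B$ and an oriented edge $f$ of $T_{B'}$ such that $e_1^-\subset f^-$ and $e_2^+\subset f^+$.
\end{lemma}

\begin{proof}
An edge of $T_{B'}$ colours $\partial\Bo F_n$ with two colours. Call a vertex $v$ of $T_B$ mixed if both colours occur among the rays from $1$ which pass through $v$. The colour classes are clopen, so the set of mixed vertices is finite. It contains $1$. Let $v$ be a mixed vertex farthest from $1$.

All directions at $v$, except the one pointing to $1$, are monochromatic, and both colours occur among them. These directions span a connected subgraph of $\Wh_B(y)$. So some translate of the axis of $y$ passes through $v$ and joins two monochromatic directions of different colours. Translate it back to the axis of $y$.
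\end{proof}

\subsection{Walls.}
Let $x$ satisfy condition b) of Theorem~\ref{T2}. Passing to a root, assume that $x$ is not a proper power. Take any $y$ in the $\Aut(\Bo F_n)$-orbit of $x$, any $y$-minimal basis $B$, and any segment of length $4\ell_B(y)$ of the oriented axis of $y$ in $T_B$. Let $e$ and $e'$ be its first and last edges. The pair of disjoint sets
$$w=(w^-,w^+)=(e^-,e'^+)$$
is called a \textbf{wall}. The set of walls is $\Aut(\Bo F_n)$-invariant. Write $w_1<w_2$ if $w_1^+\cup w_2^-=\partial\Bo F_n$. This relation is transitive.

Fix an $x$-minimal basis $B_0$ and put $T=T_{B_0}$. The segment defining a wall $w$ contains three consecutive $\langle y\rangle$-translates of the pair of edges from Lemma~\ref{l:cut}. Hence there is an edge $f_w$ of $T$ such that
\begin{equation}\label{e:wall}
w^-\subset f^-\quad\text{and}\quad w^+\subset f^+\qquad\text{for }f=y^{-1}f_w,\ f_w,\ yf_w.
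\end{equation}
These three edges lie on the oriented axis of $y$, since $y^\pm\in w^\pm$. If $w_1<w_2$, then
\begin{equation}\label{e:nest}
f_{w_1}^-\subsetneq w_2^-\quad\text{and}\quad f_{w_2}^+\subsetneq w_1^+.
\end{equation}
In particular, $f_{w_1}\neq f_{w_2}$.

\begin{lemma}\label{l:nocross}
No wall satisfies $z^-\in w^-$ and $z^+\in w^+$, where $z$ is primitive or $z=x^{-1}$.
\end{lemma}

\begin{proof}
Suppose that such a wall exists. If $z$ is primitive, its axis in $T_B$ contains four periods of $y$. Then $\Wh_B(z)$ contains $\Wh_B(y)$, contrary to the two facts above.

If $z=x^{-1}$, then by \eqref{e:wall} the oriented axes of $z$ and $y$ in $T$ share a segment of length greater than $2\ell_{B_0}(y)\geq\ell_{B_0}(x)+\ell_{B_0}(y)$. So $z$ and $y$ commute and translate in the same direction. Neither is a proper power, hence $y=x^{-1}$. This contradicts b).
\end{proof}

\subsection{The quasimorphism.}
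For $U,V\subset\partial\Bo F_n$ let $c(U,V)$ be the supremum of the lengths of chains $w_1<\dots<w_k$ with $U\subset w_j^-$ and $V\subset w_j^+$ for all $j$. Let $X$ be the set of attracting points of primitive elements.

\begin{lemma}\label{l:coc}
The function $c$ is finite on pairs of points of $X$, and $Q(a,b)=c(a,b)-c(b,a)$ is a quasi-cocycle of defect at most $9$ on the $\Aut(\Bo F_n)$-set $X$.
\end{lemma}

\begin{proof}
Let $a=z_1^+$ and $b=z_2^+$ with $z_1,z_2$ primitive. Take a chain counted by $c(a,b)$. By Lemma~\ref{l:nocross}, $z_1^-\notin w_1^+$ and $z_2^-\notin w_k^-$. So $z_1^-\in w_j^-$ and $z_2^-\in w_j^+$ for $1<j<k$. The edges $f_{w_j}$ with $1<j<k$ are therefore distinct edges of the bridge between the axes of $z_1$ and $z_2$ in $T$. This proves finiteness.

For distinct $a,b,d\in X$ we claim that
\begin{equation}\label{e:tripod}
-2\leq c(a,b)-c(a,\{b,d\})-c(\{a,d\},b)\leq1.
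\end{equation}
In a chain counted by $c(a,b)$, let $w_i$ be the first wall with $d\notin w_i^+$, if there is one. Then $d\in w_j^+$ for $j<i$ and $d\in w_j^-$ for $j>i$. This gives the upper bound.

For the lower bound, take chains $w_1<\dots<w_k$ and $u_1<\dots<u_l$ counted by $c(a,\{b,d\})$ and $c(\{a,d\},b)$. We may assume $k,l\geq2$. The edges $f_{w_k}$ and $f_{u_1}$ lie on the legs of $a$ and of $b$ in the tripod spanned by $a,b,d$. So $f_{w_k}^-$ and $f_{u_1}^+$ are disjoint. They contain the complements of $w_{k-1}^+$ and of $u_2^-$, respectively. Hence $w_{k-1}<u_2$, and we obtain a chain of length $k+l-2$.

Put $\kappa(a)=c(a,\{b,d\})-c(\{b,d\},a)$, and define $\kappa(b)$ and $\kappa(d)$ symmetrically. By \eqref{e:tripod}, $|Q(a,b)-\kappa(a)+\kappa(b)|\leq3$. Summing over the three sides gives the bound $9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first show that b) implies c). Let $q$ be the quasimorphism on $\Aut(\Bo F_n)$ associated with $Q$. It has defect at most $18$. Conjugation by $x$ acts on the boundary as $x$ does. Fix $a=z^+$ with $z$ primitive. Consecutive segments of length $4\ell_{B_0}(x)$ on the axis of $x$ in $T$ define a chain of walls. Hence $c(a,x^ka)\geq k/4-O(1)$.

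On the other hand, $c(x^ka,a)$ is bounded for $k>0$. Indeed, take a chain counted by it. As in Lemma~\ref{l:coc}, all but two of the edges $f_{w_j}$ lie on the bridge from the axis of $x^kzx^{-k}$ to the axis of $z$. All but boundedly many edges of this bridge lie on the oriented axis of $x^{-1}$. If both $f_{w_{j-1}}$ and $f_{w_{j+1}}$ did so, then \eqref{e:nest} would give $x^+\in w_j^-$ and $x^-\in w_j^+$, contrary to Lemma~\ref{l:nocross}. Thus the value of $q$ on conjugation by $x$ is at least $1/4$.

If c) holds, restrict the quasimorphism to the inner automorphisms. Homogeneous quasimorphisms are constant on conjugacy classes, so the restriction is $\Aut(\Bo F_n)$-invariant. This gives a). An invariant homogeneous quasimorphism $q$ of defect $D$ satisfies $|q(x)|\leq2D\sacl(x)$ \cite[Section 3]{FW}. Hence c) also gives $\sacl(x)\geq1/144$.

Finally, suppose that b) fails. If $x$ lies in a proper free factor and $t$ is a basis element of a complementary factor, then $x^k=(x^kt)t^{-1}$ is an autocommutator. If $\varphi(x)=x^{-1}$, then $x^{2k}=\varphi(x^{-k})x^k$ is an autocommutator. In both cases $\sacl(x)=0$, and a) fails.
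\end{proof}

\end{document}
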